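# Every automorphism of the lattice of normal polymodal logics is a uniform replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all automorphisms of the lattice NExt Kₙ of normal modal logics with n operators, for every finite n. Each is induced by a unique invertible replacement of the modal operators by definable normal operators. For n ≥ 2 the automorphism group is countably infinite and contains every finite group. For n = 1 it is trivial, as Kracht conjectured in 1999.

## 1. Introduction

How much of a normal logic is determined by its position in the lattice NExt Kₙ? To answer this one must find the automorphisms of the lattice. Ježek [4] solved the corresponding problem for the lattice of all equational theories of a signature.

**Previous results.** Kracht [6] showed that NExt S4.3 has exactly two automorphisms, that NExt K.alt₁ has continuum many, and that automorphisms of NExt S4 fix all logics with the finite model property. He conjectured that NExt K₁ is rigid. In [7] he proved that its automorphisms fix certain families of logics, including all extensions of K.alt₁, S4.3 and G.3. For n ≥ 2, permuting the operators gives n! automorphisms. I know of no earlier determination of the group for any n.

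Soncodi [9] constructed 24 automorphisms of the lattice of unimodal *classical* logics by *uniform replacement*: one replaces ◇ throughout by a definable operator, in an invertible way. His paper mentions Kracht's conjecture but leaves it open, and does not consider polymodal logics. We show that his construction, adapted to normal logics with any finite number of operators, produces all automorphisms.

**Replacements.** A *replacement* is a tuple ρ = (ρ₁(p), …, ρₙ(p)) of one-variable formulas. The translation φ ↦ φ∗ρ fixes variables, commutes with the Boolean connectives, and satisfies

$$(\Diamond_i\varphi)*\rho=\rho_i(\varphi*\rho).$$

Call ρ *normal* if Kₙ proves ρᵢ(⊥) ↔ ⊥ and ρᵢ(p∨q) ↔ ρᵢ(p)∨ρᵢ(q) for all i. Each modal algebra A then gives a modal algebra $A^\rho$, with the same Boolean reduct and with operators ρᵢ. Call a normal ρ *invertible* if some normal ρ′ satisfies $(A^\rho)^{\rho'}=A=(A^{\rho'})^\rho$ for all A. In this case $A\mapsto A^\rho$ permutes the varieties of modal algebras, so

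$$f_\rho(L)=\{\varphi:\varphi*\rho\in L\}$$

is an automorphism of NExt Kₙ. We identify replacements whose components are Kₙ-equivalent.

**Theorem.** *Let n ≥ 1. Every automorphism of NExt Kₙ equals $f_\rho$ for a unique invertible normal replacement ρ. Moreover, each ρᵢ(p) is equivalent to a finite disjunction of formulas*

$$\gamma\wedge\Diamond_j(\gamma'\wedge p),\qquad \gamma,\gamma'\text{ variable-free}.\tag{1}$$

**Corollary.**

- (a) *For n ≥ 2, Aut(NExt Kₙ) is countably infinite and contains every finite group.*
- (b) *Every automorphism of NExt Kₙ preserves decidability, Kripke completeness, the finite model property and tabularity.*
- (c) *NExt Kₘ ≅ NExt Kₙ only if m = n.*
- (d) *NExt K₁ is rigid.*

Section 3 shows that an automorphism acts on finite acyclic frames by relabelling edges. Section 4 shows that the relabelling is a uniform replacement. Section 5 shows that the action on these frames determines the action on all logics, including the Kripke incomplete ones.

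## 2. Preliminaries

Write ◇φ for ◇₁φ∨…∨◇ₙφ, and □ for ¬◇¬. A frame is a multigraph with an *edge* (a,i,b), of *label* i, whenever aRᵢb. The *height* of a point is the length of a longest path from it, and a *dead end* has height 0. We write $F_a$ for the subframe generated by a. A *congruence* of a frame is the kernel of a p-morphism.

A frame is *acyclic* if it has no directed cycles, including loops. A *chain* is a finite path with all labels 1. A *forest* is a finite acyclic frame in which at most one edge enters each point, and a *tree* is a rooted forest. A finite rooted acyclic frame is a p-morphic image of its *unravelling*, the tree of edge-paths from the root.

We work in the lattice Λ of varieties of modal algebras, which is dual to NExt Kₙ. V(X) is the variety generated by an algebra or general frame X. Valuations on general frames are always admissible. We use the following standard facts [2, 8].

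**(F1)** Λ is distributive. The compact elements of NExt Kₙ are the logics axiomatized by one formula.

**(F2)** Kₙ is the logic of finite trees.

**(F3)** (Jónsson [5].) For a finite frame M, the subdirectly irreducible members of V(M) are the algebras of the p-morphic images of the frames $M_a$.

**(F4)** (Jankov–Fine formulas.) For each finite rooted acyclic F there is a formula $\delta_F$, in variables $q_a$ (a∈F), with the following property. It holds at x exactly when the sets defined by the $q_a$ are the fibres of a p-morphism from the subframe generated by x onto F, sending x to the root. Thus $\delta_F$ is satisfiable in a variety V iff V(F) ⊆ V.

Let 𝒫 be the set of finite rooted acyclic frames up to isomorphism. Put G ≤ F if V(G) ⊆ V(F), that is, if G is a p-morphic image of some $F_a$. The next lemma is due to Blok [1] for n = 1.

**Lemma 2.1.** *The completely join-prime elements of Λ are the V(F) with F∈𝒫. Hence every automorphism of Λ induces one of 𝒫.*

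*Proof.* V(F) is completely join-prime by (F4). Conversely, a completely join-prime V lies below some V(F) by (F2). By (F3) it is a join of varieties V(G) with G ≤ F, so it is one of them. ∎

**Types.** Recursively, a *type* is a finite set of pairs (i,y), where i is a label and y is a type. The types form a frame Γ, with xRᵢy iff (i,y)∈x. In a finite acyclic frame put

$$\operatorname{tp}(a)=\{(i,\operatorname{tp}b):aR_ib\}.$$

This is a p-morphism into Γ, and p-morphisms preserve types and heights. The edge (a,i,b) *lies over* the edge (tp a, i, tp b) of Γ.

Identify the type x with the frame $\Gamma_x$. Then Γ is a downset of 𝒫. The type tp F of the root of F is the greatest type ≤ F. Let $c_y(F)$ be the number of points of type y in F. It is monotone in F. If G ≤ F and tp G = tp F, then G is a p-morphic image of F itself.

**Splits.** Two distinct points are *twins* if they have the same Rᵢ-successors for all i. Merging twins is a p-morphism. A non-injective p-morphism on a finite acyclic frame identifies some twins: take an identified pair of least height. Consequently,

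$$|F|=|\Gamma_{\operatorname{tp}F}|+\text{the length of the interval }[\operatorname{tp}F,F]\text{ in }\mathcal P.\tag{2}$$

It also follows that the upper covers of F of the same type are exactly its *splits*. A split replaces a non-root point b by two twins, and sends each edge entering b to the first twin, the second, or both. Each twin must receive an edge.

**Relabellings.** A *relabelling* σ is an automorphism of Γ as an unlabelled multigraph. Thus it permutes types and edges compatibly with sources and targets. For a finite acyclic F, obtain σF by giving each edge over e the label of σ(e). By induction on height, a point of type x in F has type σ(x) in σF. This defines a group action that commutes with generated subframes and quotients.

## 3. Automorphisms of 𝒫 are relabellings

Throughout this section f is an automorphism of the poset 𝒫.

Call a downset D ⊆ 𝒫 *free* if it contains a four-element antichain and, for each finite X ⊆ D, some H∈D satisfies {G : G < H} = ↓X.

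**Lemma 3.1.** *Γ is the largest free downset.*

*Proof.* Γ contains four types of equal height. For finite X ⊆ Γ take H = {(1,x) : x∈X}. So Γ is free.

Suppose a free D contains some F∉Γ. Let x,y∈D be types that are not ≤ F, and choose H for X = {F,x,y}. Then H∉Γ, so tp H < H. As tp H ≥ x,y, we cannot have tp H ≤ F. Hence tp H ≤ x or tp H ≤ y, and x and y are comparable.

Let the *rank* of H be the length of the poset ↓H. If H∈D has rank at most k, then by the preceding paragraph at most |F|+k+1 types lie below H. By (2), |H| ≤ |F|+2k+1. So D has at most $2^{O(k^2)}$ elements of rank at most k.

On the other hand, take an antichain in D of size a with ranks at most k. Applying freeness to its pairs gives an antichain of size $\binom a2$ with ranks at most k+1. Starting from a = 4, these sizes grow doubly exponentially, a contradiction. ∎

Thus f permutes Γ, and tp(fF) = f(tp F). It preserves heights, and by (2) it preserves the number of points.

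**Lemma 3.2.** *$c_{fy}(fF)=c_y(F)$ for all y∈Γ and F∈𝒫.*

*Proof.* We may assume y < tp F, since otherwise both sides are 0 or both are 1. For a finite downset Y of Γ, let $s_Y(G)$ count the points of G with types in Y. Since $c_y=s_{\downarrow y}-s_{\downarrow y\setminus\{y\}}$, and by symmetry between f and f⁻¹, it suffices to prove

$$s_{fY}(fF)\ge s:=s_Y(F)$$

for nonempty downsets Y ⊆ {z : z < tp F}.

Call a point a a *Y-cap* if {z∈Γ : z < tp a} = Y. Let $m_Y(G)$ be the maximum of $|G_a|-1$ over the Y-caps of G, or 0 if there are none. It is also the maximum of |H|−1 over the H ≤ G whose root is a Y-cap. Therefore $m_{fY}(fG)=m_Y(G)$.

Form G from F by adding two dead ends, and a new root that sees them and the old root. Form H from G by adding a point that sees all points with types in Y, and a new root that sees this point and the root of G. Then

$$|G|=|F|+3,\quad |H|=|G|+2,\quad m_Y(G)\le s,\quad m_Y(H)\ge s+2.$$

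Also F < G < H, with strictly increasing types.

Choose an fY-cap u in fH with $|(fH)_u|-1\ge s+2$. It is not the root, since tp(fF)∉fY. There is a p-morphism π from some $(fH)_a$ onto fG. The point a is not the root of fH, so π identifies at most one pair of points. If u lay in $(fH)_a$, its image would give $m_{fY}(fG)\ge s+1$, which is false.

Hence $(fH)_a$ consists of all points other than u and the root, and π is an isomorphism. So $s_{fY}(fG)\ge s+2$. Finally, fG has only three more points than fF, the counts $c_z$ are monotone, and the root of fG has a new type outside fY. Thus $s_{fY}(fG)\le s_{fY}(fF)+2$, as required. ∎

**Lemma 3.3.** *Γ has as many edges from x to y as from fx to fy.*

*Proof.* We may assume y < x. Let k(x,y) be the number of edges of $\Gamma_x$ entering y. The splits of $\Gamma_x$ at y are the frames H of type x with $|H|=|\Gamma_x|+1$ and $c_y(H)=2$. Up to isomorphism there are $(3^{k(x,y)}-1)/2$ of them, because an isomorphism can only exchange the twins. By Lemma 3.2, k(fx,fy) = k(x,y). Now k(x,y) is the sum, over z ≤ x, of the numbers of edges from z to y. Induction on x finishes the proof. ∎

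### Naming points

To follow individual points through f, we attach names to them. Let E be a finite acyclic frame of height N, and let ν: I → E be a surjection from a finite set with |I| ≥ 2. Choose distinct integers $\ell_\alpha>N$ for α∈I, with maximum L. Form $\widehat E\in\mathcal P$ by adding the following to E, with all new labels 1:

- a chain $C:\ k_L\to\dots\to k_0$;
- for each α, a point $w_\alpha$ that sees ν(α) and $k_{\ell_\alpha}$;
- for each two-element set {α,β} ⊆ I, a point $w_{\alpha\beta}$ that sees $w_\alpha$ and $w_\beta$;
- a root that sees all the $w_{\alpha\beta}$.

Put $G=f\widehat E$. Every point w of $\widehat E$ of height greater than N is the only point of its type. By Lemma 3.2, G has exactly one point w′ of type f(tp w). Moreover,

$$G_{w'}\cong f(\widehat E_w),\tag{3}$$

because $\widehat E_w$ is the greatest element of type tp w below $\widehat E$. Put

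$$C'=G_{k_L'},\qquad D_\alpha=G_{w_\alpha'}\setminus(C'\cup\{w_\alpha'\}).$$

**Lemma 3.4.** *$D_\alpha$ is a generated subframe of G isomorphic to $f(E_{\nu(\alpha)})$. Its root ν′(α) is a successor of $w'_\alpha$. Furthermore, $\nu'(\beta)\in D_\alpha$ iff $\nu(\beta)\in E_{\nu(\alpha)}$.*

*Proof.* Let y = tp ν(α). By (3), C′ has exactly one point of each height 0,…,L. By Lemma 3.3, the successors of $w'_\alpha$ are $k'_{\ell_\alpha}$ and some points of type fy. The latter have height at most N, so $G_{w'_\alpha}\cap C'=G_{k'_{\ell_\alpha}}$.

Apply (3) and Lemma 3.2 to $w_\alpha$ and $k_{\ell_\alpha}$, and subtract. For every z, the set $D_\alpha$ has $c_z(E_{\nu(\alpha)})$ points of type fz. In particular it has exactly one point ν′(α) of type fy. All other successors of $w'_\alpha$ lie in C′. Hence ν′(α) is a successor of $w'_\alpha$, and $D_\alpha\subseteq G_{\nu'(\alpha)}$.

Any other point of type fy in $G_{w'_\alpha}$ lies in C′∈Γ, and so generates $\Gamma_{fy}$. Thus $G_{\nu'(\alpha)}$ is the greatest element of type fy below $G_{w'_\alpha}$. Likewise $E_{\nu(\alpha)}$ is the greatest element of type y below $\widehat E_{w_\alpha}$. So $G_{\nu'(\alpha)}\cong f(E_{\nu(\alpha)})$, and comparing sizes gives $D_\alpha=G_{\nu'(\alpha)}$.

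By Lemma 3.3, $w'_{\alpha\beta}$ sees just $w'_\alpha$ and $w'_\beta$. Comparing sizes in (3) for $w_{\alpha\beta}$ gives

$$|D_\alpha\cup D_\beta|=|E_{\nu(\alpha)}\cup E_{\nu(\beta)}|.$$

Hence $D_\beta\subseteq D_\alpha$ iff $E_{\nu(\beta)}\subseteq E_{\nu(\alpha)}$. ∎

In particular, ν′(α) = ν′(β) iff ν(α) = ν(β).

**Lemma 3.5.** *Let E be a forest with at least two points. Its labels can be changed to give a forest E′ such that every congruence θ of E is a congruence of E′, and*

$$f\big((E/\theta)_{[a]}\big)\cong(E'/\theta)_{[a]}\qquad(a\in E).\tag{4}$$

*Proof.* Take I = E and ν the identity. Let E′ be the generated subframe $\bigcup_aD_a$ of G, and identify a with ν′(a). By Lemma 3.4, E and E′ have the same points and the same reachability order.

*Congruences.* Apply the naming construction to E/θ, using the quotient map as ν and the same integers $\ell_a$. The result is a p-morphic image of $\widehat E$. So its f-image $G^\theta$ is the image of G under a p-morphism π.

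Since π preserves types, it maps C′ and $G_{w'_a}$ onto their counterparts in $G^\theta$. The root of $D_a^\theta$ therefore has a preimage in $D_a$. By its type, this preimage is the root of $D_a$. By the remark after Lemma 3.4, the restriction of π to E′ has kernel θ. Lemma 3.4 for E/θ now gives (4).

*Edges.* Each edge of E is a cover in the reachability order, so E′ has an edge with the same endpoints. No edge of E′ enters the root of a component of E. It remains to show that at most one edge of E′ enters each point b.

Let S be the set of splits of $\widehat E$, at a point of type tp b, in which the subframe generated by $w_b$ grows and the subframe generated by $k_L$ does not. The split point must be b: the only other candidate lies in C, and splitting it enlarges C. The edge from $w_b$ must go to both twins. At most one other edge enters b, so |S| ≤ 2.

By Lemma 3.2 and the reasoning for (3), f maps S onto the analogous set S′ for G, f(tp b), $w'_b$ and $k'_L$. Suppose two edges of E′ enter b. Split G at b, sending the edge from $w'_b$ to both twins. Send zero, one or two of the two given edges to both twins, and send all remaining edges to the first twin. This gives three members of S′ with different numbers of edges, a contradiction. ∎

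**Proposition 3.6.** *There is a relabelling σ with fF ≅ σF for all F∈𝒫.*

*Proof.* First let 𝒳 ⊆ 𝒫 be finite and nonempty. Let E be the disjoint union of the unravellings of all F∈𝒳 and of all $\Gamma_z$ with z occurring in a member of 𝒳. Take E′ from Lemma 3.5. By (4), a point of type z in E has type fz in E′. Below, types of points refer to E.

Let e = (z,i,y) be an edge of Γ with z occurring in E. Let B be the set of points entered by an edge over e. Partition E by types, except that B is separated from the other points of type y. This partition is a congruence, because the class of the target of an edge depends only on the edge of Γ over which it lies.

So it is a congruence of E′. Therefore the set of E′-labels of the edges from a to B is the same for all a of type z. The root of the unravelling of $\Gamma_z$ has only one edge to B. Hence all edges over e receive the same label i′ in E′. Put σ(e) = (fz,i′,fy).

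Points of type z have type fz in E′, so σ maps the edges from z to y onto the edges from fz to fy. By Lemma 3.3 this is a bijection, and σ extends to a relabelling that acts as f on types. Then E′ = σE, and (4) gives fF ≅ σF for F∈𝒳.

The relabellings that act as f on types form a product of finite sets, hence a compact space. Each condition fF ≅ σF depends on finitely many coordinates. Any finitely many of these conditions can be met, so all can. ∎

## 4. The relabelling is a uniform replacement

**Proposition 4.1.** *Let f be an automorphism of Λ, and let σ be a relabelling with f(V(F)) = V(σF) for all F∈𝒫. There are disjunctions ρᵢ(p) of formulas (1) such that, in every finite acyclic F, ρᵢ defines the i-th diamond of σF.*

*Proof.* Write x ≡ₖ x′ if the types x and x′ satisfy in Γ the same variable-free formulas of modal depth at most k. There are finitely many classes, each defined by a variable-free normal form [3]. We show that, for some d, the label of σ(x,j,y) depends only on j and the $\equiv_{d+1}$-classes of x and y.

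*Step 1: a formula that reads a label.* Call a tree *lean* if each point has at most n dead-end children. A *test frame* T consists of the following, with arbitrary labels:

- a lean tree with root a and a chosen child b of a;
- a new point w, with one edge to b and one to each of n+1 new dead ends;
- a root r, with one edge to a and one to w.

If T is a test frame, so is σT. Let e(T) be the edge of Γ over which a → b lies. Put

$$\mu=\bigwedge_{j=0}^n\Diamond\Big(\Box\bot\wedge q_j\wedge\bigwedge_{k\ne j}\neg q_k\Big),\qquad \chi_i=\Diamond(\mu\wedge\Box p)\wedge\Diamond(\neg\mu\wedge\Box_i\neg p).$$

In a test frame, μ can hold only at w. So χᵢ can hold only at r, with witnesses w and a. It is satisfiable iff no successor of w is an Rᵢ-successor of a, that is, iff the label of a → b is not i.

By (F1), f⁻¹ sends the variety axiomatized by ¬χᵢ to a variety axiomatized by some ¬ξᵢ. For F∈𝒫, then, ξᵢ is satisfiable in F iff χᵢ is satisfiable in σF. Applying this to T and to its proper point-generated subframes gives

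$$\xi_i\text{ is satisfiable at the root of }T\iff\sigma(e(T))\text{ does not have label }i.\tag{5}$$

Let d ≥ 1 bound the modal depths of ξ₁,…,ξₙ.

*Step 2: matching trees.* If $x_1\equiv_{k+1}x_2$, there are lean trees of types x₁ and x₂ whose truncations at depth k are isomorphic.

For k = 0, take the unravellings. For k ≥ 1, give both roots one child for each triple (j,y₁,y₂) with (j,y₁)∈x₁, (j,y₂)∈x₂ and y₁ ≡ₖ y₂. Label the edge j, and attach there the trees for y₁ and y₂ given by induction. Since $x_1\equiv_{k+1}x_2$, every element of x₁ and of x₂ occurs in a triple, so the types are correct. Since k ≥ 1, we have y₁ = ∅ iff y₂ = ∅. So there is at most one dead-end child per label.

*Step 3.* Let (x₁,j,y₁) and (x₂,j,y₂) be edges of Γ with $x_1\equiv_{d+1}x_2$ and $y_1\equiv_{d+1}y_2$. Take the trees of Step 2 for k = d, and let b be the child indexed by (j,y₁,y₂). Complete both trees to test frames, using label 1 on the new edges. These frames agree up to distance d from their roots. By (5), the σ-images of the two edges have the same label.

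Now let ρᵢ(p) be the disjunction of the formulas γ∧◇ⱼ(γ′∧p), where (x,j,y) ranges over the edges whose σ-image has label i, and γ, γ′ define the $\equiv_{d+1}$-classes of x and y. There are finitely many distinct disjuncts, and ρᵢ has the required property. ∎

## 5. Finite acyclic frames determine the automorphism

**Proposition 5.1.** *An automorphism f of Λ that fixes V(F) for every F∈𝒫 is the identity.*

Such an f fixes every variety generated by finite acyclic frames. To reach an arbitrary algebra, we add points whose successor sets record a generating valuation, and then trap the result using two fixed varieties.

### Finite approximations

We use layered models in the style of Fine [3], keeping the part of small height exact, as in Blok's work on splittings [1].

Fix h ≥ 1, a general frame X, and a valuation of finitely many variables on X. Write x ∼ₖ y if x and y agree on all formulas of depth at most k in these variables. There are finitely many classes, all admissible.

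Call x *low* if it satisfies $\Box^{h+1}\bot$, and *high* otherwise. Low points that are $\sim_h$-equivalent agree on all formulas. So the low points modulo $\sim_{h+1}$ form a finite acyclic frame Q, possibly empty. The quotient map is a p-morphism with admissible fibres, whence V(Q) ⊆ V(X).

For N ≥ 0, the finite acyclic frame X[N] is built from three disjoint parts:

- the frame Q;
- a chain $z_h\to\dots\to z_0$, called the *tail*;
- *layer points* $x^k=(k,[x]_{\sim_{k+h+2}})$, for x high and 0 ≤ k ≤ N.

For low x, let $x^k$ denote its class in Q. For high x and k ≥ 1, the Rᵢ-successors of $x^k$ are the points $y^{k-1}$ with xRᵢy. For high x, the Rᵢ-successors of x⁰ are the points y⁰ with y low and xRᵢy, together with $z_h$ if i = 1.

By the back-and-forth property of the relations ∼ₖ, these descriptions do not depend on the representative x. They give the following facts.

**(A1)** Under the inherited valuation, $x^k$ and x agree on formulas of depth at most k.

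**(A2)** A path from $x^k$ to a point of Q lifts to a path from x to a member of that class.

**(A3)** Every layer point has height greater than h.

For (A3), follow a path of length h+1 from x down the layers. If it reaches layer 0 at a high point, continue into the tail.

Now let F∈𝒫 have height h and not be a chain, and put $\delta=\delta_F$. By (A3) and (F4), δ can hold in X[N] only at points of Q. Let ε₁,…,εₛ, with s = 2ᵐ ≥ 2, be the Boolean minterms in variables p₁,…,pₘ that do not occur in δ. Put

$$\zeta=\bigwedge_{j=1}^s\Diamond\big(\Box\varepsilon_j\wedge\Diamond^{j+1}\delta\big).$$

**Lemma 5.2.** *The variety U axiomatized by ¬ζ is generated by finite acyclic frames.*

*Proof.* By (A1) it suffices to show that X[N] validates ¬ζ whenever X does.

Suppose ζ holds at a point of X[N] under a valuation v′. The successors that witness its s conjuncts have height greater than h, so they are layer points. Thus the point is some $x^k$ with k ≥ 1, and the witnesses are $y_j^{k-1}$, where the yⱼ are high successors of x. If k = 1, all witnesses see $z_h$, which would then satisfy both ε₁ and ε₂. Hence k ≥ 2.

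Define a valuation on X as follows. Give p₁,…,pₘ at y their v′-values at $y^{k-2}$. Give the variables of δ at a low point their v′-values at its class, and make them false at high points. This valuation is admissible. Each yⱼ satisfies □εⱼ, and by (A2) it satisfies $\Diamond^{j+1}\delta$. So ζ holds at x. ∎

### Proof of Proposition 5.1

It suffices to prove V(A) ⊆ f(V(A)) for every nontrivial finitely generated algebra A. Taking joins then gives V ⊆ f(V) for all V, and the same argument applies to f⁻¹.

We may assume V(A) is not the top of Λ. By (F2) there is F∈𝒫 with V(F) ⊄ V(A). By adding a root that sees the old root and a new dead end, we may assume F is not a chain. Let h be its height.

Let X be a general frame for A. Let v be a valuation of p₁,…,pₘ whose values generate A, chosen so that v(p₁) is the set of dead ends. Let Xⱼ be the set of points satisfying εⱼ. Take δ, ζ and U as above.

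Form a general frame B₀ from the disjoint union of X and F by adding the following, with label 1:

- a path $g_s\to\dots\to g_1\to g_0$, where g₀ is the root of F;
- for each j, a point uⱼ that sees gⱼ and all of Xⱼ;
- a point r that sees u₁,…,uₛ.

A set is admissible if its trace on X is admissible. Call r,u₁,…,uₛ the *top points*. Form B₁ from B₀ by giving each top point its own new two-point chain, with edges to both points of that chain.

**Claim.** *V(A) ⊆ f(V(B)) for B = B₀ and for B = B₁.*

First, ζ is satisfiable at r. Extend v so that the new successors of uⱼ satisfy εⱼ, and make δ true at g₀. So V(B) ⊄ U. By Lemma 5.2, f fixes U. Hence

$$\zeta\text{ is satisfiable in }f(V(B)).\tag{6}$$

Next, let φ(p₁,…,pₘ), of depth d, be true under v at some x₀∈X. Let W be the variety generated by all finite acyclic frames that validate ζ → ◇◇φ. We show that V(B) ⊆ W.

Let ψ, of depth e, be satisfiable in B. Rename its variables apart from the pᵢ, and combine a satisfying valuation with v. Form X[N] for the combined valuation, with N = d+e. Obtain B[N] from B by replacing X with X[N], and letting uⱼ see

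$$\{x^k: x\in X_j,\ e\le k\le N\}$$

in place of Xⱼ. This frame is finite and acyclic. By (A1) and induction on formulas, the points outside X[N] satisfy the same formulas of depth at most e as in B. So ψ is satisfiable in B[N].

We check that B[N] validates ζ → ◇◇φ. Suppose ζ holds at a point under some valuation. Since V(Q) ⊆ V(A), the formula δ holds nowhere in Q, hence nowhere in X[N]. Every other point except g₀ either has height different from h or generates a chain. So δ holds only at g₀.

The only point with paths of both lengths 3 and 4 to g₀ is r. Thus ζ holds at r, and the witness for its j-th conjunct is uⱼ. So uⱼ satisfies □εⱼ for every j. This forces p₁,…,pₘ to have their inherited values on Q and on layers e,…,N. These parts contain every point within distance d of $x_0^N$. By (A1), φ holds at $x_0^N$, so ◇◇φ holds at r.

Thus every formula satisfiable in B is satisfiable in W, that is, V(B) ⊆ W. Since f fixes W, the variety f(V(B)) validates ζ → ◇◇φ. By (6), φ is satisfiable in f(V(B)).

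The values of v generate A, so every formula satisfiable in A has a substitution instance φ of the kind just considered. The Claim follows.

It remains to remove the added points. Put

$$\tau=\Diamond\Box\bot\wedge\Diamond(\Diamond\top\wedge\Box\Box\bot).$$

This says that a point has successors of heights 0 and 1. It holds at all top points of B₁. It fails at all top points of B₀, because the gⱼ and uⱼ (j ≥ 1) have height at least 2, and each Xⱼ contains either only dead ends or none.

Let M be the finite acyclic frame consisting of F, the path of the gⱼ, and a separate two-point chain. If ψ is valid in A and in M, it holds at all non-top points of B₀ and B₁ under every valuation. So B₀ validates τ → ψ, and B₁ validates ¬τ → ψ. Therefore

$$V(B_0)\cap V(B_1)\subseteq V(A)\vee V(M).$$

By the Claim,

$$V(A)\subseteq f\big(V(B_0)\cap V(B_1)\big)\subseteq f(V(A))\vee V(M).$$

By (F3), V(A)∩V(M) is generated by finite acyclic frames. It is therefore fixed by f, and so it is contained in f(V(A)). Distributivity now gives V(A) ⊆ f(V(A)). ∎

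## 6. Proofs of the main results

### Proof of the Theorem

*Existence.* Let f be an automorphism of Λ. By Lemma 2.1 and Proposition 3.6, it acts on 𝒫 as a relabelling σ. Apply Proposition 4.1 to (f,σ) and to (f⁻¹,σ⁻¹). This gives replacements ρ and ρ′ built from formulas (1), so both are normal.

They undo one another on every finite acyclic frame. By (F2), the equivalences expressing this are theorems of Kₙ, so ρ is invertible. The automorphisms f and $f_\rho$ agree on 𝒫. Proposition 5.1, applied to $f_\rho^{-1}f$, gives $f=f_\rho$.

*Uniqueness.* Invertible normal replacements form a group. So it suffices to show that $f_\rho=\mathrm{id}$ implies Kₙ ⊢ ρᵢ(p) ↔ ◇ᵢp.

Let F be a tree with points a₁,…,aₘ. Form G by adding a root and, for each j, a path from that root to aⱼ with jm new interior points. The successors of the root have distinct heights, and each interior point has one successor. Hence the reachability order of G has no nontrivial automorphism.

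Since ρ is normal, it turns the algebra of G into the algebra of a frame $G^\rho$ on the same set. Since ρ is invertible, the two algebras have the same congruences. So the two frames have the same generated subframes, and hence the same reachability order.

As $V(G^\rho)=V(G)$, (F3) gives an isomorphism $G^\rho\cong G$. It preserves reachability, so it is the identity. Thus ρᵢ(p) ↔ ◇ᵢp is valid in G, and hence in F. Now apply (F2). ∎

### Proof of the Corollary

(a) There are only countably many replacements. Given N, choose distinct types $y_1,\dots,y_N$ and put

$$x_k=\{(2,y_k)\}\cup\{(1,y_l):l\ne k\}.$$

For a permutation π of {1,…,N}, modify any finite acyclic frame as follows. Give an edge from type $x_k$ to type $y_l$ the label 2 if l = π(k), and the label 1 otherwise. Leave all other edges unchanged. Each type is defined by a variable-free formula, so a normal replacement performs this operation.

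The $x_k$ all have the same height. Points of type $x_k$ acquire type $x_{\pi(k)}$, other points of at most that height keep their types, and no height changes. So we have a faithful action of $S_N$. By (F2) these replacements are invertible, and by the Theorem $S_N$ embeds in Aut(NExt Kₙ).

(b) We have $\varphi\in f_\rho(L)$ iff φ∗ρ∈L, so decidability is preserved. A replacement built from formulas (1) turns the full algebra of a Kripke frame into that of a Kripke frame on the same set. This gives the other three properties.

(c) By Lemma 2.1, the lattice determines 𝒫. The least element of 𝒫 has exactly 2ⁿ−1 upper covers, namely the types of height 1.

(d) When n = 1, a relabelling cannot change any label, so σF = F for all F. Propositions 3.6 and 5.1 show that every automorphism is the identity. ∎
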